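\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\B}{{\mathbb{P}_+T^*}}
\newcommand{\la}{{\lambda}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{The minimal rate of dissipation in a contact mapping class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

A contactomorphism $f$ of a closed cooriented contact manifold multiplies a
contact form $\la$ by a function. The growth of this function under iteration
measures how far $f$ is from preserving a volume. Following Polterovich
\cite{P}, put
$$r_k(f)=\max\big|\log|(f^k)^*\la/\la|\big|,\qquad
\chi(f)=\lim_{k\to\infty} r_k(f)/k .$$
The sequence $r_k(f)=r_k(f^{-1})$ is subadditive, and another choice of $\la$
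changes it by a bounded amount. One calls $f$ {\it elliptic} if $r_k(f)$ is
bounded and {\it hyperbolic} if $\chi(f)>0$. If $f$ is {\it conservative}, that
is, preserves a measure with a positive continuous density, then it is
elliptic \cite[Proposition 1.2]{P}. Individual non-conservative maps exist on
every contact manifold (see \cite{MuS}). Our subject is the dissipation forced
by an isotopy class.

Let $X$ be a closed connected manifold of dimension $n$, and let $\B X$ be its
space of cooriented contact elements. Write $I_f$ for the action of $f^{-1}$ on
$H^1(\B X,\R)$. For a diffeomorphism $e$ of $X$, write $\tilde e$ for its
canonical lift to $\B X$ and $\Gamma_e$ for the contact isotopy class of
$\tilde e$. Polterovich proved that $I_f$ is periodic when $f$ is conservative
and $X$ is a torus of dimension $n\ge3$. For general $X$ and $f\in\Gamma_e$ he
proved that $\chi(f)\ge\bar s(J)$, where $\bar s(J)$ is the supremum of the
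exponential growth rates of conjugacy classes of $\pi_1(X)$ under $e$. He
expected the assumption $f\in\Gamma_e$ to be unnecessary. He also asked whether,
for simply connected $X$, a hyperbolic action of $e$ on higher cohomology makes
every $f\in\Gamma_e$ non-conservative, or even hyperbolic
\cite[Question 5.2]{P}.

We determine the optimal lower bound for $\chi$ on $\Gamma_e$ when $n\geq 4$.
For an automorphism $\varphi$ of a group with a finite generating set $S$ and
word length $|\cdot|$, put
$$h(\varphi)=\lim_{k\to\infty}\frac1k\log\Big(1+\max_{s\in S}|\varphi^k(s)|\Big),
\qquad \bar h(\varphi)=\max\big(h(\varphi),h(\varphi^{-1})\big).$$
This is Bowen's growth rate \cite{B}. It depends only on the outer class of
$\varphi$, and $h(\varphi^k)=kh(\varphi)$ for $k\ge1$. For $n\ge3$ we have
$\pi_1(\B X)=\pi_1(X)$, so every contactomorphism $f$ induces an outer
automorphism $f_*$ of $\pi_1(X)$.

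\begin{thm}\label{lower}
Let $n\ge3$ and let $f$ be any contactomorphism of $\B X$. Then
$$\chi(f)\ge\bar h(f_*)\quad\text{and}\quad
\|I_f^k\|\le \mathrm{const}\cdot\exp r_k(f).$$
In particular, if $f$ is conservative, or merely elliptic, then $I_f$ is periodic.
\end{thm}

This extends the theorem on tori to all manifolds. Since
$h(e_*)\ge\bar s(J)$, it also removes the assumption on the isotopy class.
It is the easier half of the paper. Our main result says that the fundamental
group is the only source of exponential dissipation.

\begin{thm}\label{exact}
For every diffeomorphism $e$ of a closed manifold of dimension $n\ge4$,
$$\inf_{f\in\Gamma_e}\chi(f)=\bar h(e_*).$$
\end{thm}

\begin{thm}\label{log}
Let $n\ge4$, and assume that $e_*$ has finite order in
$\mathrm{Out}(\pi_1(X))$; for instance, let $X$ be simply connected. Then
$\Gamma_e$ contains a contactomorphism $f$ with $r_k(f)=O(\log k)$.
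In particular, $f$ is not hyperbolic.
\end{thm}

A simply connected manifold of dimension at most $3$ has no diffeomorphism acting
hyperbolically on cohomology. So the hyperbolicity part of
\cite[Question 5.2]{P} has a negative answer for {\it every} pair $(X,e)$ to
which it applies. For example, let $X=S^3\times S^3$ and $e(p,q)=(pqp,qp)$,
with quaternionic multiplication. The action on $H^3$ has matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and hence the
canonical lift of every diffeomorphism isotopic to $e$ is hyperbolic.
Nevertheless $\Gamma_e$ contains a map whose conformal factors grow only
polynomially. We do not settle the other part of the question, which concerns
conservativity; see \S6.

In \cite[\S3]{P} the contact mapping class group acts isometrically on the space
of contact forms modulo contact isotopy. The pseudo-distance $d$ on this space
is now known as the contact Banach--Mazur distance \cite{RZ}. Our results
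compute the displacement $\mathrm{disp}(g)=\lim d(a,g^ka)/k$ of a lifted class.

\begin{cor}\label{disp}
For $n\ge4$, the contact mapping class of $\tilde e$ has displacement
$\bar h(e_*)$.
\end{cor}

Theorem \ref{lower} is proved in \S2 by means of a theorem of Chernov and
Nemirovski. The rest of the paper is a construction. In \S3 we isotope $e$ so
that its recurrence is carried by explicit horseshoes, one for each Morse index.
Those of index $1$ and $n-1$ are controlled by the fundamental group. In \S4,
which is the heart of the argument, we remove the exponential dissipation from
the horseshoes of index $2,\dots,n-2$ by a contact isotopy. The pieces are
assembled in \S5.

\section{Reeb chords and the fundamental group}

A Legendrian isotopy is {\it non-negative} if a contact form is non-negative on
its velocity. We use the following result \cite[Theorem 1.1]{CN}: {\it if the
universal cover of a connected manifold $Y$ of dimension at least $2$ is open,
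then no non-negative Legendrian isotopy connects two different fibers of $\B Y$.}
Write $\Lambda_x$ for the fiber over $x$, and $\la_g$ for the contact form of a
Riemannian metric $g$.

Estimates like the next one are known from Floer theory (cf.\ \cite{MaS,Ga}).
The short proof below adapts the argument used in \cite{CN} for the Legendrian
Low conjecture.

\begin{lem}\label{chord}
Let $(Y,g)$ be connected, complete and non-compact. Let $\la\le C\la_g$ be a
contact form on $\B Y$ with a complete Reeb flow $R_t$. Then for $x\ne y$ there
is $t\in[0,C\,\mathrm{dist}(x,y)]$ such that $R_t\Lambda_x$ meets $\Lambda_y$.
\end{lem}

\begin{proof}
Put $T=C\,\mathrm{dist}(x,y)$, and let $c:[0,T]\to Y$ be a geodesic of speed
$1/C$ from $y$ to $x$. On the velocity of the isotopy $\Lambda_{c(t)}$ we have
$|\la|\le C|\la_g|\le1$. Hence $R_t\Lambda_{c(t)}$ is a non-negative isotopy
from $\Lambda_y$ to $R_T\Lambda_x$. Suppose that $R_t\Lambda_x$ misses
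$\Lambda_y$ for all $t\in[0,T]$. Cutting off the Reeb flow, we get a
coorientation preserving contactomorphism $G$ with $G\Lambda_y=\Lambda_y$ and
$G\Lambda_x=R_T\Lambda_x$. Then $G^{-1}R_t\Lambda_{c(t)}$ is a non-negative
isotopy from $\Lambda_y$ to $\Lambda_x$, which is impossible.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lower}:}
We may assume that $\pi_1(X)$ is infinite. Fix a metric $g$ on $X$ and compute
$r_k$ with $\la_g$. Let $Y$ be the universal cover of $X$. Choose $o\in Y$ and put
$\|\gamma\|=\mathrm{dist}(o,\gamma o)$ for $\gamma\in\pi_1(X)$.

Let $F$ be a lift of $f^k$ or $f^{-k}$ to the universal cover $\B Y$. Then
$F\gamma=\Phi(\gamma)F$, where the automorphism $\Phi$ represents $f_*^{\pm k}$.
Apply Lemma \ref{chord} to the points $o$, $\gamma o$ and the form
$\la=\pm F^*\la_g$, with $C=\exp r_k(f)$; the sign is the one that agrees with
the coorientation. The map $F$ takes the resulting chord to a geodesic of length
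at most $C\|\gamma\|$ between the projections of $F\Lambda_o$ and
$\Phi(\gamma)F\Lambda_o$. Since $F\Lambda_o$ is compact,
\begin{equation}\label{lip}
\|\Phi(\gamma)\|\le C\|\gamma\|+D
\end{equation}
with $D$ independent of $\gamma$. Thus $\|\Phi^j(\gamma)\|\le C^j(\|\gamma\|+jD)$.
Word length is bounded by an affine function of $\|\cdot\|$, so
$h(\Phi)\le\log C$. This gives $k\bar h(f_*)\le r_k(f)$, and the first
inequality follows.

On $H^1(\B X,\R)=\mathrm{Hom}(\pi_1(X),\R)$ use the norm
$\|\omega\|=\sup_{\gamma\ne1}|\omega(\gamma)|/\|\gamma\|$. By \eqref{lip},
$$j|\omega(\Phi(\gamma))|=|\omega(\Phi(\gamma^j))|\le\|\omega\|(Cj\|\gamma\|+D).$$
Letting $j\to\infty$ we get $\|\omega\circ\Phi\|\le C\|\omega\|$, which is the
second inequality. Finally, an automorphism of a lattice with bounded powers
is periodic. \qed

\section{Horseshoes in an isotopy class}

From now on $n\ge4$, the symbol $|\cdot|$ denotes the maximum norm, and
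$D^j=[-1,1]^j$. Take a self-indexing Morse function on $X$ with one minimum and
one maximum. Let $g_t$ be a descending gradient-like flow which has the form
$$g_t(x,y)=(2^tx,2^{-t}y),\qquad x\in\R^m,\ y\in\R^{n-m},$$
near each critical point of index $m$. Let $X_m$ be the closed sublevel set at
height $m+\frac12$. Let $K_m$ be the union of the unstable manifolds $W^u(a)$ of
the critical points of index $\le m$, and $K^m$ the union of the stable
manifolds $W^s(a)$ of those of index $\ge m$. As $t\to+\infty$, the compact sets
$g_t(X_m)$ decrease to $K_m$, and $g_{-t}(\overline{X\setminus X_{m-1}})$
decrease to $K^m$. The intersection $K_m\cap K^m$ is the set of critical points
of index $m$.

The {\it box} at a critical point $a$ of index $m$ is $Q_a=D^m\times D^{n-m}$.
Rescale the coordinates so that the doubled boxes $2Q_a$ are very small. Then
they are disjoint and lie in the interior of $X_m\setminus X_{m-1}$, and a
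trajectory which leaves one of them never again enters a doubled box of the same
index. In $2Q_a$ we have $K_m=\{y=0\}$ and $K^m=\{x=0\}$.

Call $e$ {\it generic} if $e(W^u(a))$ is transverse to $W^s(b)$ for all $a,b$.
This is achieved by a small perturbation. In this case
\begin{equation}\label{disj}
e(K_m)\cap K^{m+1}=\emptyset\quad\text{for all } m .
\end{equation}
Hence the compact set $K_m\cap e^{-1}(K^m)$ consists of finitely many transverse
intersection points of $W^u(a)$ and $e^{-1}(W^s(b))$, with $a,b$ of index $m$.
We call such a point a {\it branch from $a$ to $b$}. The branches are the edges
of a directed graph $G_m$ on the critical points of index $m$. Each of $G_0$,
$G_n$ is a single loop.

The following lemma is a form of the construction of fitted diffeomorphisms due
to Smale and to Shub and Sullivan \cite{SS} (see \cite{WW} for recent work).
We include a proof because we need to prescribe the map on each branch.

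\begin{lem}\label{fit}
Let $e$ be generic. For every $m$ and every branch $i$ of index $m$ choose embeddings
$$\beta_i:D^m\to\Int D^m,\qquad \alpha_i:D^{n-m}\to\Int D^{n-m}.$$
Assume that the $\beta_i$ of branches with a common source have disjoint images,
and so do the $\alpha_i$ of branches with a common target. Assume also that
their orientations, and the order of their images when these are intervals,
are the ones determined by $e$ in the proof below. Then $e$ is isotopic to a
diffeomorphism $E$ such that for every $m$:
\begin{itemize}
\item[(a)] $E(X_m)\subset X_m$;
\item[(b)] $E(X_m)\setminus E^{-1}(X_{m-1})$ lies in the union of the boxes of index $m$;
\item[(c)] for $a,b$ of index $m$, the set $Q_a\cap E^{-1}(Q_b)$ is the union of
the strips $\beta_i(D^m)\times D^{n-m}$ over the branches from $a$ to $b$, and
$$E(\beta_i(x),y)=(x,\alpha_i(y)).$$
\end{itemize}
\end{lem}

\begin{proof}
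Replace $e$ by $g_teg_t$ with $t$ large. Then each branch $i$ is an interior point
$(x_i,0)$ of a box, and its image $(0,y_i)$ is also interior. We first arrange that
\begin{equation}\label{affine}
e(x_i+R_ix,y)=(x,y_i+R_i'y)
\end{equation}
for small $x,y$, where each of $R_i,R_i'$ is the identity or a coordinate
reflection. A $C^1$-small local change makes $e$ affine near the branch. By
transversality, the $xx$-block of its linear part is invertible. So the linear
part is a product $U\cdot\mathrm{diag}(R_i,R_i')\cdot V$, where $U$ and $V$ lie
in the identity components of the stabilizers of $\{x=0\}$ and $\{y=0\}$
respectively. Remove $U$ and $V$ by local isotopies preserving $K^m$ and $K_m$
respectively. All this happens away from $K_{m-1}$ and $e^{-1}(K^{m+1})$, so
\eqref{disj} and the sets of branches are unchanged.

Put $E_0=g_Teg_T$ with $T$ large. By \eqref{disj}, the set $E_0(X_m)$ lies in an
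arbitrarily small neighborhood of $K_m$, and $E_0^{-1}(X\setminus X_{m-1})$ lies in
an arbitrarily small neighborhood of $K^m$. This gives (a) and (b) for $E_0$,
together with
\begin{equation}\label{thin}
2Q_a\cap E_0(X_m)\subset\{|y|<1\},\qquad
2Q_a\setminus E_0^{-1}(X_{m-1})\subset\{|x|<1\}.
\end{equation}
If $q\in Q_a$ and $E_0(q)\in Q_b$, then $g_T(q)$ lies in
$g_T(X_m)\cap e^{-1}g_{-T}(X\setminus X_{m-1})$, and hence is close to a branch.
Since trajectories do not return to the boxes, both factors $g_T$ act on these
points by the linear formula. So \eqref{affine} gives (c) for $E_0$, with the embeddings
$$\beta_i^0(x)=2^{-T}(x_i+2^{-T}R_ix),\qquad
\alpha_i^0(y)=2^{-T}(y_i+2^{-T}R_i'y).$$
These determine the orientations and orders mentioned in the statement.

By the disc theorem, for each $b$ there is a compactly supported isotopy
$\sigma_s$ of $\Int D^{n-m}$ with $\sigma_0=\mathrm{id}$ and
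$\sigma_1\alpha_i^0=\alpha_i$ for all branches ending at $b$. Define $\sigma$ on
$2Q_b$ by $\sigma(x,y)=(x,\sigma_{s(x)}(y))$, where $s(x)=1$ on $D^m$ and
$s(x)=0$ near $\partial(2D^m)$. Let $\sigma$ be the identity outside the doubled
boxes. Exchanging the roles of $x$ and $y$, define in the same way $\sigma'$,
which carries $\beta_i^0$ to $\beta_i$. Then $E=\sigma E_0(\sigma')^{-1}$
satisfies (a) and (c). It satisfies (b) by \eqref{thin}, because $\sigma$
preserves $\{|y|<1\}$ and $\sigma'$ preserves $\{|x|<1\}$.
\end{proof}

Next we control the graphs $G_1$ and $G_{n-1}$.

\begin{lem}\label{graphs}
Let $\rho>\exp\bar h(e_*)$. One can choose the Morse function and the flow, and
isotope $e$ to a generic diffeomorphism, so that the adjacency matrices of
$G_1$ and $G_{n-1}$ have spectral radius less than $\rho$. If $e_*$ has finite
order in $\mathrm{Out}(\pi_1(X))$, one can arrange that distinct simple
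cycles in these graphs are disjoint.
\end{lem}

\begin{proof}
Isotope $e$ so that it fixes the minimum and the maximum. Let $\varphi$ be the
induced automorphism of the fundamental group based at the minimum. The set
$K_1$ is a wedge of loops representing generators $s_1,\dots,s_r$. We can add a
loop representing any given element: create a cancelling pair of handles of
indices $1$ and $2$, and slide the new $1$-handle over the old ones.

In this way obtain loops $s_{i,j}$ representing $\varphi^j(s_i)$ for $0\le j<N$.
Express $\varphi$ by the substitution which takes $s_{i,j}$ to $s_{i,j+1}$ for
$j<N-1$, and takes $s_{i,N-1}$ to a shortest word for $\varphi^N(s_i)$ in the
letters $s_{1,0},\dots,s_{r,0}$. Let $P$ be the matrix counting the occurrences
of letters and their inverses in this substitution. The row sums of $P^N$ are at most
$\max_i|\varphi^N(s_i)|$. So the spectral radius of $P$ is less than $\rho$ when
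$N$ is large.

If $\varphi^N$ is the conjugation by an element $s_0$, add also loops $s_{0,j}$
representing $\varphi^j(s_0)$, and end the substitution with
$$s_{0,N-1}\mapsto s_{0,0},\qquad
s_{i,N-1}\mapsto s_{0,0}\,s_{i,0}\,s_{0,0}^{-1}\quad(i\ge1).$$
The graph with adjacency matrix $P$ then has exactly $r+1$ simple cycles, and
they are disjoint.

Do the same for $e^{-1}$ and the wedge $K^{n-1}$, based at the maximum. The two
modifications take place in disjoint parts of $X$.

The set $K^1\cap X_1$ consists of the cocore discs of the $1$-handles. Choose an
embedding $u:K_1\to\Int X_1$ which equals $e$ near the vertex, and whose loops
cross these discs transversally, spelling out the substitution. It is homotopic
in $X$ to $e|_{K_1}$ relative to a neighborhood of the vertex. Choose similarly
an embedding $u':K^{n-1}\to X\setminus X_{n-2}$ homotopic to $e^{-1}|_{K^{n-1}}$.
The graph $K_1\sqcup u'(K^{n-1})$ now has two embeddings into $X$, namely $e$ and
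$u\sqcup(u')^{-1}$. They are homotopic relative to neighborhoods of the
vertices. Since $n\ge4$, they are ambient isotopic by general position. Thus we
can isotope $e$ so that $e=u$ on $K_1$ and $e^{-1}=u'$ on $K^{n-1}$. After a
small generic perturbation, $G_1$ is the graph of the first substitution, and
$G_{n-1}$ is the graph of the second one with its edges reversed.
\end{proof}

\section{Removing dissipation from a horseshoe}

The {\it dissipation} of an orbit segment $p_0,\dots,p_k$ of a coorientation
preserving map $f$ is $|\log((f^k)^*\la/\la)(p_0)|$. Up to a bounded error, it
can be computed with any contact form defined on a compact set containing the
segment. All estimates $O(\cdot)$ below are uniform in the segment.

\begin{prop}\label{neutral}
Let $2\le m\le n-2$. The embeddings $\alpha_i,\beta_i$ of index $m$ can be chosen
so that the following holds for $E$ as in Lemma \ref{fit}. There are contact
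isotopies supported over the interiors of the boxes of index $m$, with time one
maps $\Psi_+$ and $\Psi_-$, such that every orbit segment of
$\Psi_+\tilde E\Psi_-^{-1}$ of length $k$ lying over these boxes has
dissipation $O(\log k)$.
\end{prop}

Here is the idea. For a suitable $E$, exponential dissipation occurs only near
certain horseshoes in $\B X$. The strands of such a horseshoe are stacked in the
direction transverse to the contact structure, and this forces that direction to
be contracted. We move the strands past each other until they are separated
along the contact structure instead. The transverse contraction can then be
made parabolic.

We begin with the parabolic model. On $\R^{2l+1}$, with coordinates
$v=(y',\eta',z)$, put $\la_0=dz+\eta'\cdot dy'$. Write $D=D^{2l+1}$.

\begin{lem}\label{sink}
Let $0<\ep<1$, and let $\theta_0:D\to\ep D$ be a contact embedding which is
joined to the inclusion by contact embeddings $D\to\R^{2l+1}$. Then there is a
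smooth path $\theta_s:D\to\ep D$, $s\in[0,1]$, of contact embeddings such that
$$|\la_0(\partial_s\theta_s)|\le C\ep\quad\text{and}\quad
\max_D\big|\log\big((\theta_1^k)^*\la_0/\la_0\big)\big|=O(\log k),$$
where $C$ depends only on $l$.
\end{lem}

\begin{proof}
Put $\zeta=z+\frac12\eta'\cdot y'$ and $r=y'\cdot y'+\eta'\cdot\eta'$, so that
$\la_0=d\zeta+\frac12(\eta'\cdot dy'-y'\cdot d\eta')$. The contact flow with
Hamiltonian $H(\zeta,r)$ satisfies
$$\dot\zeta=H-rH_r,\qquad\dot r=rH_\zeta,$$
and the derivative of $\la_0$ along it is $H_\zeta\la_0$. Take $H=-\zeta N$,
where $N=\zeta^2+r^2$. Then $\dot N=-2N^2$ and $|H_\zeta|\le3N$. Therefore
$N(t)\le\min(N(0),1/(2t))$, and the logarithm of the conformal factor of the time
$t$ map is $O(\log t)$ on $D$. Let $\theta_1$ be the time $T$ map, with $T$ so
large that $\theta_1(D)\subset\ep D$.

There is a path $\theta_s'$ of contact embeddings $D\to\R^{2l+1}$ from
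$\theta_0$ to $\theta_1$. Consider the contact dilations
$\delta_t(y',\eta',z)=(ty',t\eta',t^2z)$. For $t\le1$ and $v\in\ep D$ we have
$|\la_0(\partial_t\delta_tv)|\le(l+2)\ep$. Go from $\theta_0$ to
$\delta_{t_0}\theta_0$ by dilations, follow the path $\delta_{t_0}\theta'_s$, and
return to $\theta_1$ by dilations. For small $t_0$ the middle part takes values
in $\ep D$ and satisfies $|\la_0(\partial_s\delta_{t_0}\theta_s')|\le\ep$.
A fixed reparametrization makes the concatenation smooth.
\end{proof}

\noindent{\bf Proof of Proposition \ref{neutral}:}
Write $x=(x_1,x')$ and $y=(y_1,y')$, and let $\xi=(\xi_1,\xi')$ and
$\eta=(\eta_1,\eta')$ be the dual coordinates. Put $l=n-m-1$. Our assumption on
$m$ says precisely that the coordinates $x_2$ and $y_2$ exist.

\medskip\noindent{\bf Step 1. Cores.}
Choose a function $w$ on $D^m$ which equals $x_2$ on $\frac12D^m$, equals $1$
near $\partial D^m$, and has $0$ as a regular value. Choose a function $u\ge0$
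which vanishes near $\partial D^m$ and is positive on the support of $w-1$. Let
$(u_s,w_s)$, $s\in[0,1]$, be the piecewise linear path of pairs of functions
$$(0,1)\longrightarrow(u,1)\longrightarrow(u,w)\longrightarrow(0,w).$$
The triple $(u_s,w_s,dw_s)$ is nowhere zero for every $s$. Consider
$D^m\times\R^m\times\R^{2l+1}$ with the contact form $\xi\cdot dx+\la_0$, and
in it the isotropic discs
$$Z_{c,s}=\big\{(x,\xi,v):\ \xi=-c\,dw_s(x),\ \
v=c\,(u_s(x)\partial_{y_2}+w_s(x)\partial_z)\big\}.$$
For fixed $s$, the discs with different $c\in\R$ are disjoint. Assign to the
branches distinct numbers $c_i\in(0,\frac14)$, so small that all the discs
$Z_{\pm c_i,s}$ lie in $\{|\xi|,|v|\le\frac12\}$.

Below, $\ep>0$ is small compared with these data, and $C$ denotes constants
independent of $\ep$. We take $c_i$ and $\ep$ small enough also for the same
construction with $x$ and $y$ exchanged.

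\medskip\noindent{\bf Step 2. The map $E$.}
Put $\nu=\ep^5$ and $A(t)=t(1+t^2/\ep^2)^{-1/2}$. On $[-1,1]$ we have $|A|<\ep$
and $\ep^3/3\le A'\le1$. The iterates are $A^k(t)=t(1+kt^2/\ep^2)^{-1/2}$, so
\begin{equation}\label{parab}
(1+k/\ep^2)^{-3/2}\le(A^k)'\le1 .
\end{equation}
Let $A$ act on vectors coordinatewise, and put
$$\beta_i(x)=(c_i\pm\nu x_1,A(x')),\qquad\alpha_i(y)=(c_i\pm\nu y_1,A(y')),$$
with the signs required by Lemma \ref{fit}. For small $\ep$ the images are
disjoint, and $\beta_i(D^m)\subset\frac12D^m$.

Over the boxes of index $m$ consider the cones
$$C_+=\{|\eta_1|>\max(|\xi|,|\eta'|)\},\qquad
C_-=\{|\xi_1|>\max(|\eta|,|\xi'|)\}.$$
Each is disjoint from the closure of the other. On $\overline C_+$ normalize
$|\eta_1|=1$ and put $z=\eta_1y_1$. This identifies each component of
$\overline C_+$ with the {\it block} $D^m\times D^m\times D$, with coordinates
$(x,\xi,v)$ and contact form $\xi\cdot dx+\la_0$. Over the strip of the branch
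$i$, the map $\tilde E$ sends blocks into blocks by the formula
\begin{equation}\label{start}
(\beta_i(x),\xi,v)\mapsto\big(x,\ \nu\,d\beta_i^T\xi,\ \theta_0(v)+c\,\partial_z\big).
\end{equation}
Here $\theta_0(y',\eta',z)=(A(y'),\nu\eta'/A'(y'),\nu z)$, and $c=\pm c_i$
according to the sign of $\eta_1$ on the target block. The maps \eqref{start}
with a given target block have distinct values of $c$.

The map $\theta_0$ takes $D$ into $\ep D$. It is the contact lift of
$(y',z)\mapsto(A(y'),\nu z)$, which is joined to the identity by linear
interpolation. So Lemma \ref{sink} provides a path $\theta_s$.

\medskip\noindent{\bf Step 3. The isotopy.}
We deform \eqref{start} within the following family. Take an embedding
$\beta:D^m\to D^m$, a number $s\in[0,1]$, and a smooth family of contact
embeddings $\vartheta_x:D\to\ep D$, $x\in D^m$, with
$\vartheta_x^*\la_0=G\la_0$, where $G=G(x,v)>0$. Send $(\beta(x),\xi,v)$ to
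$(x,\hat\xi,\hat v)$, where
\begin{equation}\label{family}
\begin{split}
\hat v&=\vartheta_x(v)+c\,(u_s(x)\partial_{y_2}+w_s(x)\partial_z),\\
\hat\xi&=G\,d\beta^T\xi-\la_0(\partial_x\vartheta_x(v))-c\,\hat\eta_2\,du_s-c\,dw_s ,
\end{split}
\end{equation}
and $\hat\eta_2$ is the $\eta_2$-coordinate of $\vartheta_x(v)$. The pull-back of
$\hat\xi\cdot dx+\la_0$ equals $G\,(\xi\cdot d\beta+\la_0)$. Thus \eqref{family}
is a contact embedding with conformal factor $G$. For $\beta=\beta_i$,
$\vartheta_x=\theta_0$ and $s=0$ it coincides with \eqref{start}. If
\begin{equation}\label{small}
G\,\|d\beta\|\le C\ep\quad\text{and}\quad|\la_0(\partial_x\vartheta_x)|\le C\ep,
\end{equation}
then its image lies within distance $C\ep$ of $Z_{c,s}$.

Fix, independently of $\ep$, cut-off functions $\tau_1,\tau_2:D^m\to[0,1]$.
Let $\tau_1$ equal $1$ on $\frac34D^m$, vanish near $\partial D^m$, and be
non-increasing along rays from the origin. Let $\tau_2$ equal $1$ on
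$\frac12D^m$ and be supported in $\frac34D^m$. For $L>1$ put
$$\kappa_t(x)=\big(1-t(1-L^{-1})\tau_1(x)\big)x,\qquad t\in[0,1].$$
These are diffeomorphisms of $D^m$ whose derivatives are bounded independently
of $L$, and $\kappa_1(x)=x/L$ on $\frac34D^m$. Choose $L$ larger than
$\ep^{-1}\max(\theta_s^*\la_0/\la_0)$, the maximum being over $s$ and $D$. Choose
it also larger than $2K$, where $K\ge1$ is a Lipschitz constant of $\theta_1$.
Now perform three successive deformations, simultaneously for all the maps
\eqref{start}, with $t$ running from $0$ to $1$:
\begin{enumerate}
\item replace $\beta_i$ by $\beta_i\circ\kappa_t$;
\item replace $\theta_0$ by $\vartheta_x=\theta_{t\tau_2(x)}$;
\item replace $s=0$ by $s=t$.
\end{enumerate}
The domains of the embeddings do not change, and nothing moves for $x$ near
$\partial D^m$. The estimates \eqref{small} hold throughout. Indeed, the second
one follows from Lemma \ref{sink}. For the first one, either $G=\nu$ and
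$\|d\beta\|\le C$, or else the first deformation is complete and
$x\in\frac34D^m$, so that $\|d\beta\|\le1/L$.

By Step 1, for small $\ep$ the images in each block therefore remain pairwise
disjoint and stay in $\{|\xi|,|v|<1\}$. Extend the contact Hamiltonian of this
isotopy of embeddings to a function supported in the interiors of the blocks.
Let $\Psi_+$ be the resulting time one map. It is supported in $C_+$.
Where the target coordinate $x$ lies in $\frac12D^m$, the map $\Psi_+\tilde E$
has the form
\begin{equation}\label{final}
(\beta_i(x/L),\xi,v)\mapsto\big(x,\ \hat\xi,\ \theta_1(v)+c\,x_2\partial_z\big),
\end{equation}
and its conformal factor is that of $\theta_1$ at $v$.

\medskip\noindent{\bf Step 4. Orbits in the blocks.}
Let $p_j=(x^j,\xi^j,v^j)$, $0\le j\le k$, be an orbit segment of $\Psi_+\tilde E$
in $\overline C_+$. For $j<k$ the point $p_j$ lies over a strip, so
$x^j\in\frac12D^m$. Hence \eqref{final} describes all the steps except possibly
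the last one. Since $|A(t)|\le|t|$, it gives $|x_2^j|\le|x_2^{j+1}|/L$ for
$j\le k-2$. Thus $|x_2^j|\le L^{j+1-k}$ for $j\le k-1$, and consequently
$$|v^j-\theta_1^j(v^0)|\le\sum_{q=1}^jK^{j-q}L^{q+1-k}\le2L^{j+1-k}
\qquad(j\le k-1).$$
The sum of these errors is bounded independently of $k$, and
$\log(\theta_1^*\la_0/\la_0)$ is Lipschitz on $D$. So the dissipation of our
segment differs by $O(1)$ from that of the $\theta_1$-orbit of $v^0$ of length $k$.
By Lemma \ref{sink} it is $O(\log k)$.

\medskip\noindent{\bf Step 5. All orbits.}
Passing from $E$ to $E^{-1}$ exchanges $x$ with $y$, $\alpha_i$ with $\beta_i$,
and $C_+$ with $C_-$. The same construction therefore gives $\Psi_-$, supported
in $C_-$, such that orbit segments of $\Psi_-\tilde E^{-1}$ in $\overline C_-$
have dissipation $O(\log k)$. Put $f=\Psi_+\tilde E\Psi_-^{-1}$. Then
$f=\Psi_+\tilde E$ on $\overline C_+$, and $f^{-1}=\Psi_-\tilde E^{-1}$ on
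$\overline C_-$.

Consider an orbit segment of $f$ over the boxes of index $m$. Once it enters
$\overline C_+$ it stays there, and the same holds for $\overline C_-$ in
backward time. So it consists of an initial part in $\overline C_-$, a middle part
outside both closed cones, and a final part in $\overline C_+$; some parts may be
empty. The first and last parts have been estimated. The middle part is an orbit
segment of $\tilde E$ along which $|(\xi,\eta)|=|(\xi',\eta')|$. In $j$ steps the
cotangent lift of $E$ multiplies or divides each coordinate of $(\xi',\eta')$ by
a value of $(A^j)'$. By \eqref{parab}, this part also has dissipation $O(\log k)$.
\qed

\section{The global construction}

\noindent{\bf Proof of Theorems \ref{exact} and \ref{log}:}
The inequality $\chi(f)\ge\bar h(e_*)$ for $f\in\Gamma_e$ is part of Theorem
\ref{lower}. For the converse, fix $\rho>\exp\bar h(e_*)$ and apply Lemma
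\ref{graphs}. We now choose the embeddings in Lemma \ref{fit}. For
$2\le m\le n-2$ use Proposition \ref{neutral}. For the other indices it
suffices to estimate $dE^k$ and its inverse along orbit segments in the boxes,
since these control the conformal factor of $\tilde E^k$.

{\it Indices $0$ and $n$.} There is one branch. Take the embedding of $D^n$ to be
$A$, with $\ep=\frac12$, composed with a coordinate reflection if necessary.
By \eqref{parab} the dissipation is $O(\log k)$.

{\it Indices $1$ and $n-1$, for Theorem \ref{exact}.} We treat index $1$; index
$n-1$ is symmetric. Let $P$ be the adjacency matrix of $G_1$, and let
$\mathbf 1=(1,\dots,1)$. The positive vectors
$$\ell=\sum_{j\ge0}\rho^{-j}P^j\mathbf 1,\qquad
\ell'=\sum_{j\ge0}\rho^{-j}(P^T)^j\mathbf 1$$
satisfy $P\ell<\rho\ell$ and $P^T\ell'<\rho\ell'$ in every coordinate. For a branch
$i$ from $a$ to $b$ put
$$\beta_i(x)=b_i\pm\frac{\ell_b}{\rho\,\ell_a}\,x,\qquad
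\alpha_i(y)=\Big(b_i'\pm\frac{\ell'_a}{\rho\,\ell'_b}\,y_1,\ \frac{y'}{\rho}\Big).$$
By the two inequalities, the constants $b_i,b_i'$ can be chosen so that the images
lie in the open cubes, are disjoint where required, and come in any prescribed
order. Along a path in $G_1$ the products of the slopes telescope. So the
dissipation is at most $k\log\rho+O(1)$.

{\it Indices $1$ and $n-1$, for Theorem \ref{log}.} Now the simple cycles of the
graph are disjoint. Hence among the branches lying on cycles, at most one leaves
and at most one enters each vertex. For these branches take $\alpha_i$ and
$\beta_i$ equal to $A$, with $\ep=\frac12$, up to coordinate reflections. There
is room on both sides of their images, so the remaining embeddings can be
placed as Lemma \ref{fit} requires. A path uses each of the remaining branches at
most once. By \eqref{parab} the dissipation is $O(\log k)$.

Let $E$ be given by Lemma \ref{fit}. Let $\Psi_+$ and $\Psi_-$ now denote the
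products over $2\le m\le n-2$ of the maps from Proposition \ref{neutral}, and put
$$f=\Psi_+\,\tilde E\,\Psi_-^{-1}\in\Gamma_e .$$
The maps $\Psi_\pm$ preserve the part of $\B X$ over each box and are the identity
elsewhere. By (a), an orbit of $f$ therefore lies over $X_m\setminus X_{m-1}$
during a single interval of time. Suppose that $f^{-1}(p)$, $p$ and $f(p)$ all
lie over $X_m\setminus X_{m-1}$. We claim that $p$ lies over a box. Otherwise
$\Psi_\pm(p)=p$, so the points $\tilde E^{-1}(p)=\Psi_-^{-1}f^{-1}(p)$ and
$\tilde E(p)=\Psi_+^{-1}f(p)$ lie over $X_m\setminus X_{m-1}$. This contradicts (b).

Thus every orbit segment of $f$ consists of a bounded number of single steps
and at most $n+1$ segments, each lying over the boxes of one index. Adding up
the estimates, we get $r_k(f)\le k\log\rho+O(\log k)$ in the setting of Theorem
\ref{exact}, and $r_k(f)=O(\log k)$ in the setting of Theorem \ref{log}. Since
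$\rho>\exp\bar h(e_*)$ was arbitrary, both theorems follow. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{disp}:}
Let $a$ be the class of $\la$, and let $g$ be the class of $\tilde e$. The
distance $d$ is the infimum of $\max|\log(\alpha/\beta)|$ over contact forms
$\alpha,\beta$ representing the two classes. Hence
$$d(a,g^ka)=\inf\{r_1(F):F\in\Gamma_{e^k}\}.$$
By Theorem \ref{lower}, $r_1(F)\ge\chi(F)\ge k\bar h(e_*)$ for every such $F$.
Taking $F=f^k$ with $f\in\Gamma_e$, we also get $\mathrm{disp}(g)\le\chi(f)$.
It remains to apply Theorem \ref{exact}. \qed

\section{Discussion and open problems}

The maps of Theorem \ref{log} come arbitrarily close to preserving a volume.
Indeed, let $\la_N$ be the geometric mean of the forms $(f^j)^*\la$,
$0\le j<N$. Then $|\log(f^*\la_N/\la_N)|\le r_N(f)/N$, which tends to $0$. So
the Jacobian of $f$ with respect to a suitable smooth volume form is as close to
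$1$ as we wish, even when $f$ acts hyperbolically on cohomology.

These maps are not conservative, however. The fiber over the minimum of the
Morse function is attracting, and near it the formula for $A^k$ gives
$r_k(f)\ge\frac32\log k-\mathrm{const}$. The following part of Polterovich's
question therefore remains open.

\medskip
\noindent{\bf Question 6.1.} {\it Let $X$ be simply connected, and let $e$ act
hyperbolically on its cohomology. Can $\Gamma_e$ contain a conservative, or at
least an elliptic, contactomorphism?}

\medskip
\noindent
By Theorem \ref{log} and Corollary \ref{disp}, neither $\chi$ nor the
displacement can rule this out.

Two questions about Theorem \ref{exact} also remain. We do not know whether the
infimum is always attained. Nor do we know whether the formula holds for $n=3$.
In that dimension Theorem \ref{lower} still applies, but homotopic embeddings of
a graph need not be isotopic, and the proof of Lemma \ref{graphs} breaks down.

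\end{document}
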